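\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\theoremname}{Theorem}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\im}{Im}

\title{Signs of Welschinger invariants of the plane in large degree}
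\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Welschinger invariant $W_{d,s}$ is a signed count of real rational plane curves of degree $d$ through $s$ pairs of conjugate points and $r=3d-1-2s$ real points. Welschinger determined its sign for $r\leq1$. On the basis of computations, Brugallé observed that the sign seems to alternate with $s$ past some threshold.

We prove that this alternation takes place in every large degree, on a range of linear size: $W_{d,s}$ is non-zero and has sign $(-1)^{d+s}$ whenever $r\leq\eps d$. This follows from an asymptotic formula which is uniform in that range. We also show that, in this range, $|W_{d,s}|$ is smallest when $r$ is of order $\sqrt d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Counting real rational curves}

Let $N_d$ be the number of complex rational plane curves of degree $d$ through $3d-1$ generic points. Suppose that the configuration consists of $r$ real points and $s$ pairs of conjugate points. Throughout the text these integers are related by
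\[ r+2s=3d-1 . \]
The number of real curves among the $N_d$ solutions varies with the configuration. Welschinger \cite{Wel05} proved that if each real curve is weighted by $(-1)^{\text{number of solitary nodes}}$, then the total $W_{d,s}$ depends only on $d$ and $s$. Thus there are always at least $|W_{d,s}|$ real solutions.

This bound is useful only if one controls the cancellations. For $s=0$, Itenberg, Kharlamov and Shustin \cite{IKS03,IKS04} deduced from Mikhalkin's correspondence theorem \cite{Mik05} that $W_{d,0}$ is positive and that $\log W_{d,0}\sim\log N_d$. There are tropical formulas for every $s$, due to Shustin \cite{Shu06}, to Brugallé and Mikhalkin \cite{BM08}, and to Arroyo, Brugallé and López de Medrano \cite{ABL11}. In general they contain terms of both signs.

\subsection{The sign problem}

The invariants themselves can be negative, for instance $W_{7,10}=-14336$. By stretching the neck along $\mathbb{RP}^2$, Welschinger showed that $(-1)^{(d-1)(d-2)/2}W_{d,s}\geq0$ when $r\leq1$ \cite{Wel07,Wel10}.

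In the concluding section of \cite{Bru15}, Brugallé raised the problem of finding the rule which governs the signs of Welschinger invariants. For the plane he reported an experimental pattern: as $s$ increases the numbers $W_{d,s}$ are positive up to some threshold, and then alternate in sign. For a given degree, Welschinger's theorem concerns only the last term of this sequence. As far as we know, there is no value $r\geq2$ for which the sign has been determined in all large degrees.

\subsection{Recursions and asymptotics}

Kontsevich's recursion \cite{KM94} is equivalent to a differential equation for the generating series of the numbers $N_d$. By studying the first singularity of this series, Di Francesco and Itzykson \cite{DFI95} found that
\begin{equation}\label{eq-DFI}
\frac{N_d}{(3d-1)!}\sim\kappa\,t_c^{-d}\,d^{-7/2},\qquad t_c\approx7.25,\quad\kappa\approx6.0,
\end{equation}
see also \cite{Zin16}. Solomon \cite{Sol07,HS12} discovered analogous equations for Welschinger invariants, and Chen \cite{Che22} proved them. They determine all the $W_{d,s}$, but again through sums with mixed signs.

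\subsection{Main results}

We establish the alternation for a positive proportion of the values of $s$.

\begin{named}{Corollary \ref{coro-sign}}
There are $\eps>0$ and $d_0$ such that $(-1)^{d+s}W_{d,s}>0$ for all $d\geq d_0$ and $r\leq\eps d$.
\end{named}

This is a consequence of the following formula, in which $t_c$ and $\kappa$ are the constants of \eqref{eq-DFI}.

\begin{named}{Theorem \ref{theo-main}}
There are positive numbers $\eps$, $\lambda$ and $a_0,a_1,a_2,\dots$ such that, as $d\to\infty$ and uniformly for $r\leq\eps d$,
\[ W_{d,s}=(-1)^{d+s}\,2^{s-1}\,s!\,r!\;\kappa\,a_r\,t_c^{-d/2}\Big(\frac d2-\lambda r\Big)^{-5/2}\big(1+O(1/d)\big). \]
\end{named}

The main point is that every $a_r$ is positive. At the singular point $t_c$ of the complex series, Solomon's equations reduce to a system of two ordinary differential equations in the variable which counts real points. In suitable coordinates this system has no negative coefficient. Its solution has a finite radius of convergence $u_c$, which appears in the next statement.

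\begin{named}{Corollary \ref{coro-min}}
For $r\leq\eps d$ one has $\log|W_{d,s}|=\frac12(3d+r)\log d+O(d)$ as $d\to\infty$. Moreover, let $\eta>0$ and let $d$ be large. Then $|W_{d,s}|$ decreases with $r$ for $r\leq(1-\eta)u_c\sqrt{3d}$, and increases with $r$ for $(1+\eta)u_c\sqrt{3d}\leq r\leq\eps d$.
\end{named}

These results prove the alternating part of Brugallé's pattern on a linear range, but not the whole pattern. We do not show that a single threshold separates positivity from alternation, and we do not compute $\eps$ or $d_0$. What remains is stated as conjecture \ref{conj-threshold}.

\section{Generating series and their equations}

This section sets up the differential equations and collects the estimates we need on the complex count.

\subsection{Solomon's relations}

Consider the formal series
\[ \Gamma=\sum_{k\geq1}N_k\,e^{kx}\frac{y^{3k-1}}{(3k-1)!},\qquad
\Omega=\sum_{d,s}(-1)^{d+s}\,2^{1-s}\,W_{d,s}\,e^{dx/2}\frac{y^s}{s!}\frac{u^r}{r!},\qquad z=\Omega_u . \]
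The subscripts $x,y,u$ denote partial derivatives. Since $W_{1,s}=W_{2,s}=1$, one has
\[ \Omega=e^{x/2}(y-u^2)+e^{x}\Big(\frac{y^2u}{4}-\frac{yu^3}{6}+\frac{u^5}{60}\Big)+\cdots . \]
Kontsevich's recursion and the dimension constraints read
\begin{gather}
\Gamma_{yyy}=\Gamma_{xxy}^2-\Gamma_{xxx}\Gamma_{xyy},\label{eq-wdvv}\\
3\Gamma_x-y\Gamma_y=\Gamma,\qquad 3\Omega_x-y\Omega_y=\tfrac12(uz+\Omega).\label{eq-homog}
\end{gather}
We use two results on Welschinger invariants.

\begin{theo}[\cite{Sol07,Che22}]\label{theo-solomon}
One has
\begin{align}
\Omega_{xx}z_u&=z_x^2+z_y+\Gamma_{xxx}z_x-\Gamma_{xxy},\label{eq-sol1}\\
\Omega_{yy}&=(\Gamma_{xxy}+z_y)\,\Omega_{xx}-(\Gamma_{xxx}+z_x)\,\Omega_{xy}.\label{eq-sol2}
\end{align}
\end{theo}

These are the two relations of \cite[theorem 1.1]{Che22} for the plane, see also \cite{CZ21}. The sign convention of these references differs from Welschinger's, and the difference is absorbed in the definition of $\Omega$. Numerical checks of the normalization are given in section \ref{subsec-small}.

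\begin{theo}[{\cite{Wel07}, \cite[section 1.2]{Wel10}}]\label{theo-wel}
If $r\leq1$ then $(-1)^{(d-1)(d-2)/2}\,W_{d,s}\geq0$.
\end{theo}

For $r\leq 1$ one has $(d-1)(d-2)/2\equiv d+s$ modulo $2$. Hence theorem \ref{theo-wel} says that $\Omega$ and $z$ have non-negative coefficients at $u=0$.

\begin{lem}\label{lem-other}
One also has
\begin{align}
\Omega_{xy}z_u&=z_xz_y+\Gamma_{xxy}z_x-\Gamma_{xyy},\label{eq-sol3}\\
\Omega_{yy}z_u&=z_y^2+\Gamma_{xyy}z_x-\Gamma_{yyy}.\label{eq-sol4}
\end{align}
\end{lem}

\begin{proof}
Let $T_1,T_2,T_3$ be the left side minus the right side of \eqref{eq-sol1}, \eqref{eq-sol2} and \eqref{eq-sol3}. Expanding the derivatives gives $\partial_xT_3=\partial_yT_1+\partial_uT_2=0$. Every term of $T_3$ contains a positive power of $e^{x/2}$, so $T_3=0$. Now multiply \eqref{eq-sol2} by $z_u$ and substitute \eqref{eq-sol1} and \eqref{eq-sol3}. We get
\[ \Omega_{yy}z_u=z_y^2+\Gamma_{xyy}z_x+\Gamma_{xxx}\Gamma_{xyy}-\Gamma_{xxy}^2, \]
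which is \eqref{eq-sol4} by \eqref{eq-wdvv}.
\end{proof}

\subsection{A first order system}

From now on all the series and their partial derivatives are evaluated at $y=1$. We put $t=e^x$ and $\phi=\Gamma|_{y=1}$, and a prime denotes $\partial_x=t\,\partial_t$. We set
\begin{align*}
D&=27+2\phi'-3\phi'', & \zeta&=9+\phi''+z, & q&=z^2-9z+81-15\phi'+6\phi,\\
p&=\Omega_x+3u, & E&=(3+u^2)\,\zeta-p^2 .
\end{align*}
We also introduce
\[ Y=\begin{pmatrix}u\\-\Omega_x\\-\Omega_y\end{pmatrix},\qquad
U=\begin{pmatrix}z&3&-1\\B&z+A&3\\C&B&z\end{pmatrix},\qquad
\Lambda=\frac12\begin{pmatrix}-1&0&0\\0&1&0\\0&0&3\end{pmatrix}, \]
where, by \eqref{eq-homog},
\begin{align*}
A&=3\Gamma_{xxx}-\Gamma_{xxy}=\phi'',\\
B&=3\Gamma_{xxy}-\Gamma_{xyy}=6\phi''-2\phi',\\
C&=3\Gamma_{xyy}-\Gamma_{yyy}=27\phi''-27\phi'+6\phi .
\end{align*}
Note that $B+3z=3\zeta-D$ and $C+z^2=q+9\zeta-6D$. Therefore
\begin{equation}\label{eq-det}
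\det U=\zeta(C+z^2)-(B+3z)^2=\zeta q-D^2 .
\end{equation}
The series $z_u=-2t^{1/2}+\cdots$ is invertible in $\mathbb Q[u]((t^{1/2}))$.

\begin{prop}\label{prop-system}
The following identities hold:
\begin{align}
z_u^{-1}\,UY_u&=\Lambda Y,\label{eq-linear}\\
z_y&=3z_x-\tfrac12uz_u-z,\label{eq-a}\\
\zeta\,(z_x-3)+D&=\tfrac12\,p\,z_u,\label{eq-b}\\
p\,z_x-\tfrac12(3+u^2)\,z_u&=3\Omega_y+uz,\label{eq-c}\\
\tfrac14\,E\,z_u^2&=\zeta q-D^2.\label{eq-d}
\end{align}
\end{prop}

\begin{proof}
Differentiating the second equation of \eqref{eq-homog} gives \eqref{eq-a} and
\[ 3\Omega_{xx}-\Omega_{xy}=\tfrac12(uz_x+\Omega_x),\qquad 3\Omega_{xy}-\Omega_{yy}=\tfrac12(uz_y+3\Omega_y). \]
Hence the combinations $3\times\eqref{eq-sol1}-\eqref{eq-sol3}$ and $3\times\eqref{eq-sol3}-\eqref{eq-sol4}$ are
\begin{equation}\label{eq-rows}
B-(z+A)z_x-3z_y=-\tfrac12\Omega_xz_u,\qquad C-Bz_x-zz_y=-\tfrac32\Omega_yz_u .
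\end{equation}
Equations \eqref{eq-a} and \eqref{eq-rows} are the three rows of \eqref{eq-linear}. Eliminating $z_y$ from the first equation of \eqref{eq-rows} gives \eqref{eq-b}.

To prove \eqref{eq-c}, consider the derivations $\delta_0=z_u^{-1}\partial_u$ and $\delta_1=\partial_x-z_x\delta_0$. They commute, because their bracket is a multiple of $\partial_u$ which kills $z$. Let $V=\delta_0Y$. By \eqref{eq-sol1} and \eqref{eq-sol3} one has
\[ \delta_1Y=HV,\qquad H=\begin{pmatrix}0&1&0\\\Gamma_{xxy}&\Gamma_{xxx}&1\\\Gamma_{xyy}&\Gamma_{xxy}&0\end{pmatrix}. \]
The matrices $H$ and $U$ commute by \eqref{eq-wdvv}. They are self-adjoint for the pairing $\langle X,Z\rangle=X_1Z_3+X_2Z_2+X_3Z_1$, and the adjoint of $\Lambda$ is $1-\Lambda$. Applying $\delta_0$ to $UV=\Lambda Y$ gives $U\delta_0V=(\Lambda-1)V$. Let $J=\langle V,\Lambda Y\rangle$. For $(\delta,M)=(\delta_0,1)$ or $(\delta_1,H)$ we have $\delta Y=MV$ and $\delta V=M\delta_0V$, so
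\[ \delta J=\langle M\delta_0V,UV\rangle+\langle V,\Lambda MV\rangle=\langle(\Lambda-1)V,MV\rangle+\langle(1-\Lambda)V,MV\rangle=0 . \]
Thus $\partial_xJ=0$. On the other hand,
\[ J=\frac{\Omega_xz_x+uz_y-3\Omega_y}{2z_u} \]
is a power series in $t^{1/2}$ with constant term $3/4$. So $J=3/4$, which is \eqref{eq-c} after using \eqref{eq-a}.

Last, by \eqref{eq-a} and \eqref{eq-c} the second equation of \eqref{eq-rows} becomes
\[ \big(B+3z-\tfrac12pz_u\big)z_x+\tfrac14(3+u^2)z_u^2=C+z^2 . \]
Multiply by $\zeta$, and use \eqref{eq-b} in the form $\zeta z_x=B+3z+\frac12pz_u$. With \eqref{eq-det} this gives \eqref{eq-d}.
\end{proof}

\begin{rk}
The constancy of $J$ is an instance of the flatness of Dubrovin's intersection form \cite{Dub96}, with $u$ as a flat coordinate. For the relation between open WDVV equations and Frobenius manifolds we refer to \cite{Alc17}.
\end{rk}

\begin{rk}\label{rk-ode}
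Equations \eqref{eq-b} and \eqref{eq-c} are linear in $(z_x,z_u)$, with determinant $-E/2$. Moreover $z_x=\partial_u\Omega_x$ and $z_y=\partial_u\Omega_y$. Hence \eqref{eq-a}, \eqref{eq-b} and \eqref{eq-c} form a system of ordinary differential equations in $u$ for $(z,\Omega_x,\Omega_y)$. Its parameters are $\phi'$ and $\phi''$, and it is holomorphic wherever $E\neq0$.
\end{rk}

\subsection{The complex series}

We will use two classical facts on differential systems.
\begin{itemize}
\item[(F1)] If $F$ is holomorphic near the origin, any formal power series solution of $t\,dX/dt=F(t,X)$ with $X(0)=0$ converges (Briot--Bouquet, see \cite[chapter 4]{IKSY91}).
\item[(F2)] Suppose that a solution of $dX/dt=F(t,X)$ has a limit at the end of a segment, and that $F$ is holomorphic at the limit point. Then the solution extends holomorphically near this end.
\end{itemize}

Equation \eqref{eq-wdvv} can be written
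\begin{equation}\label{eq-phi}
D\,\phi'''=P,\qquad\text{where } P=6\phi-33\phi'+54\phi''+(\phi'')^2 .
\end{equation}
Both $P$ and $27-D=3\phi''-2\phi'$ have a positive coefficient in each degree $k\geq1$. Recall that $N_1,\dots,N_5$ are $1,1,12,620,87304$. Let $t_c=e^{x_c}$ be the radius of convergence of $\phi$. Near $t_c$ we use the variable
\[ \sigma=\sqrt{x_c-x}, \]
which is positive for $t<t_c$. The next lemma is the analysis of \cite{DFI95,Zin16}, and it implies \eqref{eq-DFI}.

\begin{lem}\label{lem-complex}
One has $0<t_c<\infty$. The series $\phi,\phi',\phi''$ converge for $|t|\leq t_c$, with $D>0$ on $[0,t_c)$ and $D(t_c)=0$. They extend holomorphically near each point $t\neq t_c$ of the circle $|t|=t_c$. Near $t_c$ they are holomorphic functions of $\sigma$, and $\sigma\phi'''\to\sqrt\pi\,\kappa$ as $\sigma\to0$, where $\kappa=\sqrt{P(t_c)/(6\pi)}$.
\end{lem}

\begin{proof}
The radius is positive by (F1). On $(0,t_c)$ one has $D=P/\phi'''>0$, that is $3\phi''-2\phi'<27$. So $t_c$ is finite and the three series converge on the closed disc. At a point $t\neq t_c$ of the circle the triangle inequality is strict, so $|27-D|<27$ and (F2) applies. Since there must be a singular point on the circle, $D(t_c)=0$.

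Now take $A=\phi''$ as the variable. The system
\[ \frac{dx}{dA}=\frac DP,\qquad\frac{d\phi}{dA}=\frac{\phi'D}{P},\qquad\frac{d\phi'}{dA}=\frac{AD}{P} \]
is holomorphic at $A_c=\phi''(t_c)$, and $dD/dA=-3$ there. Hence $x_c-x=\frac{3}{2P(t_c)}(A_c-A)^2+\cdots$. It follows that $A$ is holomorphic in $\sigma$ and that $D\sim\sqrt{6P(t_c)}\,\sigma$.
\end{proof}

\begin{lem}\label{lem-bounds}
One has $6.2<t_c<10$. At $t=t_c$ one has
\[ \phi'<8.5,\qquad \phi''=9+\tfrac23\phi'<14.7,\qquad 81-15\phi'+6\phi<\tfrac{145}{4}. \]
\end{lem}

\begin{proof}
At $t=10$ the first five terms of $3\phi''-2\phi'$ add up to more than $30$, so $t_c<10$. At $t=t_c$ we get
\[ 10\phi'-27=12\phi'-3\phi''\leq\frac{9t_c}{2}+\frac{t_c^2}{10}+\frac{3t_c^3}{1120}<58, \]
because the other terms are non-positive. This gives the bounds on $\phi'$ and $\phi''$.

View $\phi'$ as a function of $A\in(0,A_c]$, and let $\beta(A)=A(27-A)/(27+A)$. We claim that $\phi'>\beta$. This holds for small $A$, since $\phi'=A-\frac1{15}A^2+\cdots$ and $\beta=A-\frac2{27}A^2+\cdots$. As $\phi\leq\phi'$, one has $P\leq A^2+54A-27\phi'$. At a first point where $\phi'=\beta$ we would get
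\[ \frac{d(\phi'-\beta)}{dA}\geq\frac{729-5A^2}{729+108A+A^2}-\frac{729-54A-A^2}{(27+A)^2}=\frac{4A^2(729-27A-A^2)}{(729+108A+A^2)(27+A)^2}. \]
This is positive for $A<15$, a contradiction.

In particular $\phi'(t_c)>\beta(9)=9/2$, so $A_c>12$. Put $\gamma=A-\phi'$, so that $\gamma\leq2A^2/(27+A)$. Since $dx=d\phi'/A$ and $t\sim2A$ near $0$, an integration by parts gives
\[ \log\frac{t}{2A}=-\int_0^A\frac{d\gamma}{A}=-\frac{\gamma}{A}-\int_0^A\frac{\gamma}{A^2}\,dA\geq-\frac{2A}{27+A}-2\log\frac{27+A}{27}. \]
Taking $A=11$ we obtain $t_c>22\,e^{-11/19}(27/38)^2>6.2$ and $\phi'(t_c)>\beta(11)>4.63$. The terms of degree at most $4$ then give $(\phi'-\phi)(t_c)>0.53$. Hence $81-9\phi'-6(\phi'-\phi)<36.15$ at $t_c$.
\end{proof}

\section{The alternating range}

\subsection{Analytic continuation of $\Omega$}

We first show that $t_c$ is the only singularity of $\Omega$ in the closed disc, for $u$ small. Let
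\[ f=\Omega|_{u=0}=t^{1/2}+\cdots,\qquad g=z|_{u=0}=\frac t4+\cdots,\qquad w=z_u|_{u=0}. \]
The series $t^{-1/2}f$ and $g$ are power series in $t$, with non-negative coefficients by theorem \ref{theo-wel}. Until the end of proposition \ref{prop-slice}, the quantities $\zeta$, $q$ and $E$ are evaluated at $u=0$. Thus $\zeta=9+\phi''+g$ and $E=3\zeta-f'^2$.

At $u=0$, equation \eqref{eq-homog} gives
\[ \Omega_y=3f'-\tfrac12f,\qquad\Omega_{xy}=3f''-\tfrac12f',\qquad\Omega_{yy}=9f''-6f'+\tfrac34f,\qquad z_y=3g'-g . \]
So \eqref{eq-sol2}, \eqref{eq-c} and \eqref{eq-b} become
\begin{align}
\zeta f''&=\big(6+\tfrac12\zeta'\big)f'-\tfrac34f,\label{eq-f}\\
w&=\tfrac23f'g'-6f'+f,\label{eq-w}\\
\zeta(g'-3)+D&=\tfrac12f'w.\label{eq-gw}
\end{align}
Eliminating $w$ we get
\begin{equation}\label{eq-g}
E\,g'=9\zeta-3D-9f'^2+\tfrac32ff'.
\end{equation}
Equations \eqref{eq-f} and \eqref{eq-g} form a first order system for $(f,f',g)$. It is holomorphic where $\phi$ is holomorphic and $\zeta E\neq0$.

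\begin{prop}\label{prop-slice}
The series $f,f',g,g'$ converge for $|t|\leq t_c$, and $\zeta E\neq0$ on this closed disc. They extend holomorphically near each point $t\neq t_c$ of its boundary, and they are holomorphic functions of $\sigma$ near $t_c$. At $t=t_c$ one has
\[ \tfrac32<g\leq3,\qquad \zeta<26.7,\qquad \tfrac14t_c\leq f'^2<0.201\,\zeta,\qquad w<0 . \]
\end{prop}

\begin{proof}
At $t=0$ one has $\zeta=9$ and $E=27$. By (F1), applied in the variable $t^{1/2}$, the series $f$ and $g$ converge near $0$. Let $t_*\leq t_c$ be maximal such that they converge for $|t|<t_*$.

\smallskip\noindent\emph{Step 1: bounds on $(0,t_*)$.} On this interval $0<f\leq2f'$ and $0<g\leq g'$. As long as $g'\leq3$, equation \eqref{eq-w} gives $w\leq-2f'<0$. If $g'$ reached $3$, then \eqref{eq-gw} would give $D<0$. Hence $g\leq g'<3$ and $w\leq-2f'$ on the whole interval, and
\[ 9+\tfrac34t\leq\zeta\leq 12+\phi''(t_c)<26.7 . \]

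Let $h=f'/\sqrt\zeta$. By \eqref{eq-f} one has $h'=(6f'-\frac34f)\,\zeta^{-3/2}$. Therefore
\[ (f-6h)'=\frac{9}{2\zeta^{3/2}}(f-6h)+\frac{\zeta^2-36\sqrt\zeta+27}{\zeta^{3/2}}\,h . \]
The last term is non-negative because $\zeta\geq9$. As $t\to0$ one has $f-6h=O(t^{1/2})$, while the integrating factor of this linear equation is $O(t^{-1/6})$. It follows that $f\geq6h$, and so
\[ \frac{2h'}{h}\leq\frac{12\sqrt\zeta-9}{\zeta^{3/2}}\leq\frac{3}{\sqrt\zeta}\leq\frac{1}{\sqrt{1+t/12}} . \]
Since $h^2\sim t/36$ near $0$ and $t<10$, integrating gives
\[ h^2\leq\frac43\cdot\frac{\sqrt{1+t/12}-1}{\sqrt{1+t/12}+1}<0.2006 . \]
In particular $f'^2<5.4$.

\smallskip\noindent\emph{Step 2: $\zeta E$ does not vanish.} The coefficients being non-negative, the series $f,f',g,g'$ converge on the closed disc $|t|\leq t_*$, and our identities hold there by continuity. The series $6f'-f$ and $15\phi'-6\phi$ have non-negative coefficients, bounded by those of $6f'$ and $15\phi'$. So on this disc
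\[ |g|,|g'|\leq3,\qquad|f'|^2\leq5.4,\qquad|w|\leq8\sqrt{5.4},\qquad|q|\leq245 . \]
Moreover $D+3\zeta=54+2\phi'+3g$ has modulus at least $28$.

If $\zeta=0$ then $|D|\geq28$, whereas \eqref{eq-gw} gives $|D|\leq21.6$. If $E=0$ then $|\zeta|\leq1.8$, so $|D|^2\geq22.6^2>510$, whereas \eqref{eq-d} gives $|D|^2=|\zeta q|\leq441$. Both cases are impossible.

\smallskip\noindent\emph{Step 3: continuation.} By (F2), $f$ and $g$ extend near every point of the circle $|t|=t_*$ other than $t_c$. This forces $t_*=t_c$. Near $t_c$, the derivatives $f',h',g'$ are holomorphic functions of $(\sigma,f,h,g)$, because $\phi'''$ does not occur in their expressions. Since $d/d\sigma=-2\sigma\,\partial_x$, fact (F2) shows that $f,h,g$ are holomorphic in $\sigma$. The remaining inequalities come from $g\geq t/4$ and $f'\geq t^{1/2}/2$.
\end{proof}

Write $\Omega=\sum_r\omega_r(t)\,u^r$. Since $d\equiv r+1$ modulo $2$, the product $t^{(r+1)/2}\omega_r$ is a power series in $t$.

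\begin{coro}\label{coro-slit}
There are $\delta>0$ and $K>1$ such that every $\omega_r$ continues analytically to the disc $|t|\leq t_ce^{\delta}$ slit along $[t_c,t_ce^\delta]$, and satisfies $|\omega_r|\leq K^{r+1}$ there. Near $(t,u)=(t_c,0)$ the functions $\Omega$, $\Omega_x$ and $\Omega_y$ are holomorphic in $(\sigma,u)$, and $\partial_\sigma\Omega=0$ at $\sigma=0$.
\end{coro}

\begin{proof}
Solve the system of remark \ref{rk-ode} with the initial value $(g,f',3f'-\frac12f)$. By proposition \ref{prop-slice} one has $E\neq0$ at $u=0$. The data are holomorphic in $t^{1/2}$ away from $t=t_c$, and in $\sigma$ near $t_c$. By compactness the solution is holomorphic and bounded on a disc in $u$ of uniform radius. Integrating $z$ in $u$ and using Cauchy's estimates gives the bound. The last claim follows from $\partial_\sigma\Omega=-2\sigma\,\Omega_x$.
\end{proof}

\subsection{Positivity of the amplitude}\label{subsec-amplitude}

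In this section $t=t_c$. Then $D=0$, and $z,\zeta,p,q,E$ are convergent real power series in $u$. An index $0$ denotes the value at $u=0$.

\begin{defi}
The \emph{amplitude} is the series $a(u)=\sum_{r\geq0}a_ru^r=p/(2\zeta)$.
\end{defi}

\begin{lem}\label{lem-amplitude}
The coefficient of $\sigma^3$ in $\omega_r$ is $\frac43\sqrt\pi\,\kappa\,a_r$.
\end{lem}

\begin{proof}
Equation \eqref{eq-sol1} reads $\Omega_{xx}z_u=z_x^2+z_y+\phi''+\phi'''(z_x-3)$. Here $z_x$, $z_y$ and $z_u$ are holomorphic in $(\sigma,u)$, and $z_u\neq0$ at the origin. So as $\sigma\to0$, lemma \ref{lem-complex} and \eqref{eq-b} give
\[ \sigma\,\Omega_{xx}\longrightarrow\sqrt\pi\,\kappa\,\frac{z_x-3}{z_u}=\sqrt\pi\,\kappa\,a(u). \]
We conclude since $\Omega$ has no linear term in $\sigma$ and $\partial_x^2\sigma^3=\frac34\sigma^{-1}$.
\end{proof}

We now change coordinates. Put
\[ b=\frac{p}{2\sqrt\zeta},\qquad m=\sqrt{\frac{3+u^2}{4}-b^2},\qquad\xi=\frac92-z,\qquad\theta=\int_0^u\frac{du}{m}. \]
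Then $E=4\zeta m^2$ and $a=b/\sqrt\zeta$. By proposition \ref{prop-slice}, the numbers $b_0$, $m_0$ and $\xi_0$ are positive, and $z_u<0$ at $u=0$. Since $p_u=z_x+3$ and $\zeta_u=z_u$, equations \eqref{eq-b} and \eqref{eq-d} become
\begin{equation}\label{eq-critical}
\frac{db}{du}=\frac{3}{\sqrt\zeta},\qquad\frac{d\xi}{d\theta}=\sqrt q ,
\end{equation}
with $q_0>0$. The difference $q-\xi^2$ is constant, so $d^2\xi/d\theta^2=\xi$. Therefore
\begin{equation}\label{eq-zeta}
\zeta_0-\zeta=\xi-\xi_0=\xi_0(\cosh\theta-1)+\sqrt{q_0}\,\sinh\theta .
\end{equation}

\begin{prop}\label{prop-positive}
The series $\theta$, $b$, $\zeta_0-\zeta$ and $m_0^2-m^2$ have non-negative coefficients in $u$. Moreover $a_r>0$ for all $r\geq0$.
\end{prop}

\begin{proof}
Write $b=b_0+\frac12u+\tilde b$, so that
\begin{equation}\label{eq-m}
m_0^2-m^2=b_0u+\tilde b\,(2b_0+u+\tilde b).
\end{equation}
The pair $(\theta,\tilde b)$ vanishes at $u=0$ and satisfies
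\begin{equation}\label{eq-positive}
\begin{aligned}
\frac{d\theta}{du}&=\Big(m_0^2-b_0u-\tilde b\,(2b_0+u+\tilde b)\Big)^{-1/2},\\
\frac{d\tilde b}{du}&=3\Big(\zeta_0-\xi_0(\cosh\theta-1)-\sqrt{q_0}\,\sinh\theta\Big)^{-1/2}-\frac12 .
\end{aligned}
\end{equation}
Because $\zeta_0<36$, both right-hand sides are power series in $(u,\theta,\tilde b)$ with non-negative coefficients and positive constant terms. By induction on the degree, $\theta$ and $\tilde b$ have non-negative coefficients, and their linear terms are positive. The first claim follows. As $\zeta_0-\zeta$ has a positive linear term, every coefficient of $\zeta^{-1/2}$ is positive. Since $b_0>0$, the same holds for $a=b\,\zeta^{-1/2}$.
\end{proof}

This is enough to get the sign of $W_{d,s}$ for fixed $r$. To let $r$ grow linearly with $d$ we need the nature of the first singularity of $a$.

Let $[0,u_c)$ be the maximal interval on which the real solution of \eqref{eq-positive} exists with $m>0$ and $\zeta>0$. By \eqref{eq-zeta} and \eqref{eq-m}, the increasing quantities $u$, $\theta$ and $\tilde b$ are bounded on it. So $u_c$ is finite, and $m$ or $\zeta$ tends to $0$ at $u_c$. By Pringsheim's theorem, the four series of proposition \ref{prop-positive} converge for $|u|\leq u_c$.

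\begin{lem}\label{lem-race}
One has $\zeta(u_c)>0$, and hence $m(u_c)=0$.
\end{lem}

\begin{proof}
Take $\theta\in[0,\Theta)$ as the variable, where $\Theta=\theta(u_c)$. By \eqref{eq-critical},
\begin{equation}\label{eq-theta}
\frac{du}{d\theta}=m,\qquad\frac{db}{d\theta}=\frac{3m}{\sqrt\zeta},\qquad\frac{dm}{d\theta}=\frac u4-\frac{3b}{\sqrt\zeta}.
\end{equation}
Write $u=\sqrt3\sinh v$ and $m+ib=\frac{\sqrt3}{2}e^{i\psi}\cosh v$, with $0<\psi<\pi/2$. Then
\[ \frac{dv}{d\theta}=\frac12\cos\psi,\qquad\frac{d\psi}{d\theta}=\frac{3}{\sqrt\zeta}-\frac12\tanh v\,\sin\psi . \]
By lemma \ref{lem-bounds} and proposition \ref{prop-slice}, $\psi_0\geq\sin\psi_0=f'/\sqrt{3\zeta_0}>0.13$. We assume that $\zeta(u_c)=0$ and show that $\psi$ would exceed $\pi/2$.

First, for any $\Theta_1\leq\Theta$ one has
\begin{equation}\label{eq-dido}
\frac12\int_0^{\Theta}\tanh v\,\sin\psi\,d\theta\leq\frac{\Theta_1^2}{4\pi}+\frac{\Theta-\Theta_1}{2}.
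\end{equation}
Indeed, consider the plane arc which starts at the origin and has velocity $\frac12(\sin\psi,\cos\psi)$ for $\theta\in[0,\Theta_1]$. It is the graph of an increasing function. Its length is $\Theta_1/2$, and the area under it is $\frac12\int_0^{\Theta_1}v\sin\psi\,d\theta$. Four reflected copies of the arc form a simple closed curve, so by the isoperimetric inequality this area is at most $\Theta_1^2/(4\pi)$. As $\tanh v\leq\min(v,1)$, we get \eqref{eq-dido}. Hence
\begin{equation}\label{eq-psi}
\frac\pi2\geq\psi_0+\int_0^\Theta\Big(\frac{3}{\sqrt\zeta}-\frac12\Big)d\theta+\frac{\Theta_1}{2}-\frac{\Theta_1^2}{4\pi},
\end{equation}
and the integrand is positive.

By our assumption $\xi$ increases from $\xi_0<3$ to the constant $L=\xi+\zeta=\frac{45}2+\frac23\phi'(t_c)$. Lemma \ref{lem-bounds} gives $22.5<L<28.2$ and $q<\xi^2+16$. By convexity, $\sqrt{\xi^2+16}\leq\frac{15}{16}(\xi+\frac73)$ on $[3,28.2]$, since this holds at both ends. So on $[3,L]$ we have
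\[ d\theta\geq\frac{16}{15}\,\frac{d\xi}{\xi+7/3}. \]
Let $\Theta_1$ be the integral of the right-hand side over $[3,L]$. Then $\Theta_1=\frac{32}{15}\log\nu$, where $\nu=\frac14\sqrt{3L+7}$ lies in $(2,2.4)$. Inequality \eqref{eq-psi} gives
\[ \frac\pi2\geq\psi_0+\frac{16}{5}\int_3^L\frac{d\xi}{(\xi+7/3)\sqrt{L-\xi}}-\frac{\Theta_1^2}{4\pi}=\psi_0+\frac{8\sqrt3}{5}\,\frac{\arcosh\nu}{\nu}-\frac{1}{4\pi}\Big(\frac{32}{15}\log\nu\Big)^2 . \]
The right-hand side decreases with $\nu$ for $\nu\geq2$. At $\nu=2.4$ it is larger than $0.13+1.75-0.28=1.6$, a contradiction.
\end{proof}

\begin{prop}\label{prop-sqrt}
One has $a_r\sim c\,r^{-3/2}u_c^{-r}$ for some $c>0$. Moreover there is a holomorphic function
\[ R(\sigma)=u_c+a(u_c)\,\sigma^2+O(\sigma^3), \]
real for real $\sigma$, such that $(r+1)^{5/2}R(\sigma)^r\,\omega_r$ is bounded uniformly in $r$ on a neighborhood of $\sigma=0$.
\end{prop}

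\begin{proof}
Let $z_*=z(u_c)$. With $z$ as the variable, \eqref{eq-linear} is the linear system $U\,dY/dz=\Lambda Y$. At $\sigma=0$ one has $\det U=\zeta q$. This is positive on $[z_*,z_0]$, by lemma \ref{lem-race} and because $q\geq q_0$ there. Hence $Y$ is a holomorphic function of $(z,\sigma)$ near $[z_*,z_0]\times\{0\}$. Let $\mathcal U(z,\sigma)$ be its first component, which is the inverse function of $u\mapsto z$.

At $\sigma=0$ one has $\partial_z\mathcal U=-m/\sqrt q$, which vanishes at $z_*$. The zero is simple: since $b>u/2$ and $\zeta<36$, equation \eqref{eq-theta} gives $dm/d\theta<0$ at $\Theta$. So for small $\sigma$ the function $\mathcal U(\cdot,\sigma)$ has a unique critical point near $z_*$, and it is non-degenerate. Let $R(\sigma)$ be the critical value. Near $(u_c,0)$, the function $z$ is then holomorphic in $\sigma$ and $\sqrt{1-u/R(\sigma)}$. At fixed $z$ one has $\partial_\sigma\mathcal U=2\sigma\,z_x/z_u$. By \eqref{eq-b} this gives
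\[ \mathcal U(z,\sigma)=\mathcal U(z,0)+\big(a+3\,\partial_z\mathcal U(z,0)\big)\sigma^2+O(\sigma^3), \]
and the expansion of $R$ follows.

Now let $\sigma=0$ and $|u|\leq u_c$. The functions $z$ and $\Omega_x=2b\sqrt\zeta-3u$ are continuous on this disc, and so is $\Omega_y$ by integrating \eqref{eq-a}. By proposition \ref{prop-positive} and lemma \ref{lem-race} one has $|\zeta_0-\zeta|<\zeta_0$. The series \eqref{eq-m} has positive coefficients in degrees $1$ and $2$, so $|m_0^2-m^2|<m_0^2$ unless $u=u_c$. Thus $E\neq0$ on the closed disc except at $u_c$. By remark \ref{rk-ode} and (F2), $z$ extends holomorphically in $(u,\sigma)$ near each of the other points.

By compactness there is $u_1>u_c$ such that, for all small $\sigma$, the function $z$ is holomorphic and uniformly bounded on the disc $|u|<u_1$ slit radially from $R(\sigma)$. It has a square root singularity at $R(\sigma)$. By the transfer theorem \cite[theorem VI.3 and lemma IX.2]{FS09}, its coefficient of $u^r$ is $O\big((r+1)^{-3/2}|R(\sigma)|^{-r}\big)$ uniformly in $\sigma$. As $z=\Omega_u$, this gives the bound on $\omega_r$.

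Last, at $\sigma=0$ the amplitude $a=b/\sqrt\zeta$ is a holomorphic function of $z$ near $z_*$. There $db/dz=0$, so $da/dz=-b/(2\zeta^{3/2})\neq0$. Hence $a$ has a square root singularity with non-zero coefficient at $u_c$, and no other singularity in the closed disc. The transfer theorem gives the estimate for $a_r$.
\end{proof}

\subsection{The asymptotic formula}

Put $\lambda=a(u_c)/u_c$, which is positive. We are ready for the main statement.

\begin{theo}\label{theo-main}
There is $\eps>0$ such that, as $d\to\infty$ and uniformly for $r\leq\eps d$,
\[ W_{d,s}=(-1)^{d+s}\,2^{s-1}\,s!\,r!\;\kappa\,a_r\,t_c^{-d/2}\Big(\frac d2-\lambda r\Big)^{-5/2}\big(1+O(1/d)\big). \]
All the $a_r$ are positive.
\end{theo}

The plan is to write $W_{d,s}$ as the integral of the jump of $\omega_r$ across the slit, and to estimate this jump uniformly in $r$ with proposition \ref{prop-sqrt}.

\begin{proof}
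The last claim is proposition \ref{prop-positive}. Let $n=d/2$, and let
\[ \omega_{r,n}=(-1)^{d+s}\,\frac{2^{1-s}\,W_{d,s}}{s!\,r!} \]
be the coefficient of $t^n$ in $\omega_r$. We shrink the number $\delta$ of corollary \ref{coro-slit} so that proposition \ref{prop-sqrt} applies for $|\sigma|\leq2\sqrt\delta$, and $R\neq0$ there. The implied constants below do not depend on $r$ or $n$.

\smallskip\noindent\emph{Step 1: Cauchy's formula.} The function $t^{-n}\omega_r$ is single-valued on the punctured slit disc, and real on $(0,t_c)$. We push the contour to the boundary of the slit disc. On the upper side of the slit, $x=x_c+\tau$ and $\sigma=-i\sqrt\tau$. We get
\begin{equation}\label{eq-cauchy}
t_c^{\,n}\,\omega_{r,n}=\frac1\pi\int_0^\delta\big(\im\omega_r\big)\,e^{-n\tau}d\tau+O\big(K^{r}e^{-n\delta}\big).
\end{equation}

\smallskip\noindent\emph{Step 2: the jump.} Let $G_r=(r+1)^{5/2}R^r\omega_r$ and $\ell=\log(u_c/R)$. These functions of $\sigma$ are holomorphic, uniformly bounded, real on the real axis, and have no linear term. So we can write
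\[ G_r=G_r^+(\tau)+\sigma^3G_r^-(\tau),\qquad\ell=\ell^+(\tau)+\sigma^3\ell^-(\tau),\qquad\tau=-\sigma^2 . \]
The functions $G_r^\pm$ and $\ell^\pm$ are real on $[0,\delta]$. By Cauchy's estimates they and their derivatives are bounded there, uniformly in $r$. Moreover $\ell^+=\lambda\tau+O(\tau^2)$. On the upper side of the slit $\sigma^3=i\tau^{3/2}$, hence
\begin{align*}
(r+1)^{5/2}u_c^r\,\im\omega_r&=e^{r\ell^+}\Big(G_r^+\sin\big(r\tau^{3/2}\ell^-\big)+\tau^{3/2}G_r^-\cos\big(r\tau^{3/2}\ell^-\big)\Big)\\
&=e^{r\ell^+}\tau^{3/2}\Big(c_r+O\big((r+1)(\tau+r^2\tau^3)\big)\Big),
\end{align*}
where $c_r=rG_r^+(0)\,\ell^-(0)+G_r^-(0)$. Letting $\tau\to0$ and using lemma \ref{lem-amplitude}, we see that
\[ c_r=\tfrac43\sqrt\pi\,\kappa\,a_r\,(r+1)^{5/2}u_c^r . \]
By propositions \ref{prop-positive} and \ref{prop-sqrt}, the ratio $c_r/(r+1)$ is bounded below by a positive constant. Therefore
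\[ \im\omega_r=\tfrac43\sqrt\pi\,\kappa\,a_r\,\tau^{3/2}e^{r\ell^+}\big(1+O(\tau+r^2\tau^3)\big). \]

\smallskip\noindent\emph{Step 3: the integral.} Choose $\eps$ so small that $r\leq\eps d$ implies $\lambda r\leq n/2$ and $r|\ell^+|\leq n\tau/2$ on $[0,\delta]$. Then $e^{r\ell^+}=e^{\lambda r\tau}+O(n\tau^2e^{n\tau/2})$. The first term of \eqref{eq-cauchy} is thus $\frac{4\kappa a_r}{3\sqrt\pi}$ times
\[ \int_0^\delta\tau^{3/2}e^{-(n-\lambda r)\tau}d\tau+O\Big(\int_0^\infty\tau^{3/2}(\tau+n\tau^2+n^2\tau^3)\,e^{-n\tau/2}d\tau\Big). \]
This sum equals $\frac{3\sqrt\pi}{4}(n-\lambda r)^{-5/2}+O(n^{-7/2})$. Last, $1/a_r$ grows at most exponentially with $r$. So after decreasing $\eps$ the error term of \eqref{eq-cauchy} is $O(a_re^{-n\delta/2})$. Altogether
\[ \omega_{r,n}=\kappa\,a_r\,t_c^{-n}(n-\lambda r)^{-5/2}\big(1+O(1/n)\big).\qedhere \]
\end{proof}

\begin{coro}\label{coro-sign}
There are $\eps>0$ and $d_0$ such that $(-1)^{d+s}W_{d,s}>0$ for all $d\geq d_0$ and $r\leq\eps d$.
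\end{coro}

\begin{coro}\label{coro-min}
For $r\leq\eps d$ one has $\log|W_{d,s}|=\frac12(3d+r)\log d+O(d)$ as $d\to\infty$. Moreover, let $\eta>0$ and let $d$ be large. Then $|W_{d,s}|$ decreases with $r$ for $r\leq(1-\eta)u_c\sqrt{3d}$, and increases with $r$ for $(1+\eta)u_c\sqrt{3d}\leq r\leq\eps d$.
\end{coro}

\begin{proof}[Proofs]
The sign is read off from theorem \ref{theo-main}. The logarithmic estimate follows from Stirling's formula, since $s+r=\frac12(3d+r-1)$ and $\log a_r=O(r+1)$. For $r+2\leq\eps d$ the theorem also gives
\[ \frac{|W_{d,s-1}|}{|W_{d,s}|}=\frac{(r+1)(r+2)}{3d-1-r}\cdot\frac{a_{r+2}}{a_r}\,\big(1+O(1/d)\big), \]
and $a_{r+2}/a_r\to u_c^{-2}$ by proposition \ref{prop-sqrt}.
\end{proof}

In particular, for $d$ large, any generic configuration of $r\leq\eps d$ real points and $s$ conjugate pairs lies on at least $d^{(3d+r)/2}e^{-O(d)}$ real rational curves of degree $d$.

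\section{Examples and the remaining conjecture}

\subsection{Small degrees}\label{subsec-small}

The following computations are not used in the proofs. They check our normalizations against known values, see \cite{ABL11,Wel07}.

\begin{ex}
The identity $J=3/4$ from the proof of proposition \ref{prop-system} does not involve the complex counts. For $r\geq2$ it reads
\[ 3W_{d,s}+(r-5)\,W_{d,s+1}=\sum_{\substack{d_1+d_2=d\\s_1+s_2=s}}d_1d_2\binom{s}{s_1}\binom{r-2}{3d_1-1-2s_1}W_{d_1,s_1}W_{d_2,s_2}. \]
With $W_{3,0}=8$, $W_{4,0}=240$ and $W_{4,1}=144$, the case $(d,s)=(4,0)$ is
\[ 3\cdot240+6\cdot144=3\cdot36\cdot8+4\cdot126+3\cdot9\cdot8 . \]
\end{ex}

\begin{ex}
Solving \eqref{eq-f} and \eqref{eq-g} term by term gives
\[ f=t^{1/2}\Big(1+\frac{t^2}{7!}+\frac{28\,t^3}{10!}+\frac{4230\,t^4}{13!}+\cdots\Big),\qquad g=\frac t4+\frac{8\,t^3}{8!}+\frac{274\,t^4}{11!}+\cdots . \]
Together with the previous example this yields table \ref{table-values}. The alternation is visible in degrees $7$ and $8$. On the other hand $W_{9,12}$ is positive although $d+s$ is odd. So even for $r=2$ the rule $(-1)^{d+s}$ does not hold in every degree.

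\begin{table}[h!]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$d$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$\\
\hline\hline
$r\in\{0,1\}$ & $0$ & $0$ & $64$ & $1024$ & $-14336$ & $-280576$ & $17326080$\\
\hline
$r\in\{2,3\}$ & $2$ & $16$ & $64$ & $1536$ & $11776$ & $499712$ & $3932160$\\
\hline
\end{tabular}
\medskip
\caption{The invariants $W_{d,s}$ with at most three real points.}
\label{table-values}
\end{table}
\end{ex}

\subsection{The threshold}

By corollary \ref{coro-sign}, a threshold between positivity and alternation can only occur when $r$ is proportional to $d$. This leads to the following quantitative form of Brugallé's observation.

\begin{conj}\label{conj-threshold}
There is $\rho\in(0,3)$ with the following property. For any $\eta>0$ and any $d$ large enough, $W_{d,s}$ is positive if $r\geq(\rho+\eta)d$, and has sign $(-1)^{d+s}$ if $r\leq(\rho-\eta)d$.
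\end{conj}

Our argument only uses a disc slightly larger than $|t|\leq t_c$, and this is what limits $\eps$. To reach the threshold by the same method, one would have to locate the next singularities of $\Omega$ and compare their contributions with that of the slit.

\end{document}
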